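\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Dr}{\mathcal D}
\newcommand{\HS}{\mathcal L_2}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\eps}{\varepsilon}

\title[A short proof of exponential mixing]{A short proof of exponential mixing for the $3D$ stochastic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}:
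Odasso proved that, for a smooth and non degenerate noise, the limits of Galerkin approximations of the three-dimensional stochastic Navier--Stokes equations approach equilibrium at an exponential rate in total variation. We give a short proof of this theorem. A feedback acting on a growing number of modes makes two solutions meet in finite time. With Girsanov's theorem and the energy inequality, this is enough to run Harris' argument. The proof does not need the force to be small or the noise to be diagonal.

\medskip

\noindent\textbf{Key words}: Stochastic Navier--Stokes equations, exponential mixing, Galerkin approximation, coupling by change of measure, Harris' theorem.

\section*{Introduction}

Let $D\subset\R^3$ be a smooth bounded domain or the cube $(0,1)^3$. The velocity $X$ and the pressure $p$ of an incompressible fluid of viscosity $\nu>0$ filling $D$, driven by a force $f$ and by a noise $\phi(X)dW$, satisfy
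$$
\left\{
\begin{array}{l}
dX+\big(-\nu\Delta X+(X\cdot\nabla)X+\nabla p\big)\,dt=f\,dt+\phi(X)\,dW,\\[3pt]
\operatorname{div}X=0\ \text{ in } D,\qquad X=0\ \text{ on }\partial D.
\end{array}
\right.
$$
Global weak solutions are obtained as limits of Galerkin approximations \cite{FG}. Odasso \cite{O} showed that the law at time $t$ of any such limit converges exponentially fast, in total variation, to the law of a stationary solution. He assumed that $f$ is small and that $\phi$ is smooth, non degenerate and diagonal in the eigenbasis of the Stokes operator. Our purpose is to give a simpler proof of this result.

The proof in \cite{O} has two parts. First, solutions issued from a small ball of $H^2$ are coupled by means of a truncated Bismut--Elworthy--Li formula, which is derived by Malliavin calculus and requires an $H^3$ bound on the linearized equation. Second, the return time to this ball is shown to have an exponential moment. This rests on a small ball estimate for the stochastic convolution and on three successive entrance lemmas, in $L^2$, $H^1$ and $H^2$.

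The later proofs that we know of also combine a smoothing property in a strong norm with an entrance estimate. They concern additive noise on the torus. Romito \cite{R} treats Markov selections in the sense of \cite{FR}. He uses the strong Feller property, the equivalence of transition probabilities, three entrance lemmas and a criterion of Harris type. Albeverio, Debussche and Xu \cite{ADX} allow finitely many unforced modes. They simplify the construction of the coupling of \cite{O}, and obtain the gradient bound from the Kolmogorov equation method of \cite{DPD}, \cite{DO} and from Malliavin calculus. We do not consider these two extensions.

Our observation is that solutions can be coupled from \emph{any} ball of $H^1$, however large, with a probability that does not depend on the Galerkin dimension. The energy inequality already brings solutions into large balls of $H^1$, so that the second part of the proof reduces to Chebyshev's inequality. To couple two solutions $X$ and $Y$, we add to the equation for $Y$ the feedback
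$$
-\nu\big(\ell(t)-A\big)^+(Y-X),\qquad \ell(t)=\frac{\rm const}{T-t},
$$
where $A$ is the Stokes operator and $T$ is a short time. Every mode of $Y-X$ is then damped at rate at least $\nu\ell(t)$, and with probability at least $1/2$ the difference vanishes at time $T$ like a high power of $T-t$. The feedback involves only the eigenvalues below $\ell(t)$, so that producing it with the noise costs a fixed power of $\ell(t)$. The Girsanov shift is therefore bounded. We use no linearized equation, no Malliavin calculus, no stochastic convolution, no return time, and no energy estimate above the $H^1$ level.

The ingredients have a history. Coupling through a Girsanov transform on a fixed number of low modes goes back to \cite{H}, \cite{KS}, \cite{M}; see also \cite{O2}, \cite{GMR} and \cite{BKS}, where a shift of finite but large cost is used to keep a total variation distance away from $1$. In these works the solutions meet only as $t\to\infty$. Exact coupling by change of measure was developed in \cite{ATW}, and the gain of order $(T-t)^{-1}$, together with a singular weight in It\^o's formula, is Wang's device for multiplicative noise \cite{W}. Acting on more and more modes as the final time approaches is the strategy of Lebeau and Robbiano \cite{LR} in control theory. Feedback versions are found in \cite{CN} and, for the two-dimensional Navier--Stokes equations, in \cite{X}. Our last step is the proof of Harris' theorem by Hairer and Mattingly \cite{HM}, and the reduction to bounds that are uniform in the Galerkin dimension is taken from \cite{O}. What we add is the combination of these ideas in Proposition \ref{PropV}, and the remark that it makes the entrance estimates unnecessary.

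\section{Preliminaries and main result}

\subsection{Weak solutions and Galerkin limits}

Let $H$ and $V$ be the closures of the smooth, compactly supported, divergence free vector fields on $D$ for the $L^2$ norm $\abs{\cdot}$ and for the norm $\norm{u}=\abs{\nabla u}$. We write $(\cdot,\cdot)$ for the inner product of $H$, $\pi$ for the orthogonal projector of $L^2(D;\R^3)$ onto $H$, and $\HS$ for spaces of Hilbert--Schmidt operators. The Stokes operator $A=-\pi\Delta$ has an orthonormal eigenbasis $(e_n)_{n\ge1}$, with eigenvalues $0<\alpha_1\le\alpha_2\le\cdots$. Functions of $A$ are defined in this basis; for instance $(A\vee\ell)e_n=\max(\alpha_n,\ell)e_n$. For $\sigma\in\R$, the space $\HH_\sigma=\Dr(A^{\sigma/2})$ has the norm $\norm{u}_\sigma=|A^{\sigma/2}u|$, so that $\HH_1=V$.

With $B(u,v)=\pi((u\cdot\nabla)v)$ and $B(u)=B(u,u)$, the equations read
\begin{equation}\label{NS}
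dX+\big(\nu AX+B(X)\big)\,dt=f\,dt+\phi(X)\,dW,
\end{equation}
where $W$ is a cylindrical Wiener process on $H$. We use two properties of $B$: for $u,v\in\HH_2$, we have $(B(u),u)=0$ and
\begin{equation}\label{B}
\abs{B(v)-B(u)}\le c_0\big(\norm u+\norm v\big)\norm{v-u}^{1/2}\norm{v-u}_2^{1/2},
\end{equation}
with $c_0=c_0(D)$. To see \eqref{B}, put $r=v-u$. Then $B(v)-B(u)=B(v,r)+B(r,u)$ has norm at most $\abs{v}_{L^6}\abs{\nabla r}_{L^3}+\abs{r}_{L^\infty}\norm u$. One concludes by the Sobolev and Agmon inequalities, since $\norm\cdot_2$ is equivalent to the $H^2$ norm on $\HH_2$ (see \cite{CF}, and \cite{D} for the cube).

\begin{Hypothesis}\label{H1}
The force satisfies $f\in H$, $\abs f\le F$. The map $\phi:H\to\HS(H;V)$ is continuous, and
\begin{align*}
\norm{\phi(u)}^2_{\HS(H;V)}&\le\kappa_0, && u\in H,\\
\norm{\phi(v)-\phi(u)}^2_{\HS(H;\HH_2)}&\le\kappa_1\norm{v-u}_2^2, && u,v\in\HH_2.
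\end{align*}
\end{Hypothesis}

Fix $s<0$, and let $(X_*,W_*)$ be the canonical process on
$$
\Omega_*=C(\R^+;\HH_s)\times C(\R^+;\HH_{-2}).
$$
A \emph{weak solution} of \eqref{NS} with initial law $\lambda$ is a probability $\PP_\lambda$ on $\Omega_*$ under which $X_*(0)$ has law $\lambda$, $W_*$ is a cylindrical Wiener process for the canonical filtration, $X_*$ belongs to $L^\infty_{\rm loc}(\R^+;H)\cap L^2_{\rm loc}(\R^+;V)$, and $(X_*,W_*)$ satisfies \eqref{NS}, integrated in time and tested against smooth, compactly supported, divergence free fields. The law of $X_*(t)$ is denoted by $\Dr_{\PP_\lambda}(X_*(t))$. The solution is \emph{stationary} if this law does not depend on $t$.

Let $P_N$ be the orthogonal projector onto the span of $e_1,\dots,e_N$. The Galerkin approximation of \eqref{NS} is the equation in $P_NH$
\begin{equation}\label{Gal}
dX_N+\big(\nu AX_N+P_NB(X_N)\big)\,dt=P_Nf\,dt+P_N\phi(X_N)\,dW.
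\end{equation}
Its coefficients are locally Lipschitz, so that the solution $X_N(\cdot,x)$ issued from $x\in P_NH$ is unique, pathwise and in law. By It\^o's formula and the bound $2(f,u)\le\nu\norm u^2+F^2/(\nu\alpha_1)$,
$$
d\abs{X_N}^2+\nu\norm{X_N}^2dt\le B_0\,dt+2(X_N,\phi(X_N)dW),\qquad B_0=\frac{\kappa_0}{\alpha_1}+\frac{F^2}{\nu\alpha_1}.
$$
Hence the solution is global and, with $b=B_0/(\nu\alpha_1)$,
\begin{align}
\E\abs{X_N(t,x)}^2&\le e^{-\nu\alpha_1t}\abs x^2+b,\label{E1}\\
\nu\int_0^1\E\norm{X_N(t,x)}^2dt&\le\abs x^2+B_0.\label{E2}
\end{align}
We denote by $\Pcal^N_t(x,\cdot)$ the law of $X_N(t,x)$, by $(\Pcal_t^N)_{t\ge0}$ the associated Markov semi-group, and by $\PP^N_\lambda$ the law of $(X_N,W)$ when $X_N(0)$ has law $\lambda$ and is independent of $W$.

\begin{Definition}[Galerkin limits]\label{DefLim}
A weak solution $\PP_\lambda$ is a Galerkin limit if there are integers $N_k\to\infty$ and probabilities $\lambda_k$ on $P_{N_k}H$ such that $\lambda_k\to\lambda$ weakly on $H$ and $\PP^{N_k}_{\lambda_k}\to\PP_\lambda$ weakly on $\Omega_*$.
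\end{Definition}

This includes the usual choice, in which $\lambda_k$ is the image of $\lambda$ by $P_{N_k}$. Weak solutions are constructed through the following classical compactness result \cite[Sections 3 and 4]{FG}. It involves no non degeneracy, and we use it only to identify the equilibrium as the law of a weak solution.

\begin{Lemma}[Flandoli--Gatarek]\label{LemFG}
Assume Hypothesis \ref{H1}. Let $N_k\to\infty$, and let $\lambda_k$ be probabilities on $P_{N_k}H$ with $\sup_k\int\abs x^2\lambda_k(dx)<\infty$. Then a subsequence of $(\PP^{N_k}_{\lambda_k})_k$ converges weakly on $\Omega_*$ to a weak solution of \eqref{NS}.
\end{Lemma}

\subsection{Convergence to equilibrium}

Our non degeneracy condition allows the inverse of $\phi$ to lose any finite number of derivatives.

\begin{Hypothesis}\label{H2}
There are $m\ge0$, $\kappa_2>0$ and a Borel map $(u,z)\mapsto\phi^{-1}(u)z$ from $H\times\HH_m$ to $H$ such that
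$$
\phi(u)\phi^{-1}(u)z=z,\qquad\abs{\phi^{-1}(u)z}^2\le\kappa_2\norm z_m^2.
$$
\end{Hypothesis}

By \emph{the data} we mean $(D,\nu,F,m,\kappa_0,\kappa_1,\kappa_2)$. For two probabilities on a Polish space $E$, we set
\begin{equation}\label{var}
\norm{\lambda-\lambda'}_{var}=\sup_{\Gamma\text{ Borel}}\abs{\lambda(\Gamma)-\lambda'(\Gamma)}
=\sup_{g\in C(E;[0,1])}\abs{\int g\,d\lambda-\int g\,d\lambda'}.
\end{equation}
For probabilities on $H$, the choices $E=H$ and $E=\HH_s$ give the same value, because $H$ is a Borel subset of $\HH_s$ on which the two norms generate the same Borel sets.

\begin{Theorem}\label{Th}
Assume Hypotheses \ref{H1} and \ref{H2}. There are $C,\gamma>0$, depending only on the data, with the following property. For every Galerkin limit $\PP_\lambda$, there is a stationary weak solution $\PP_\mu$, itself a Galerkin limit, such that
\begin{equation}\label{EqTh}
\norm{\Dr_{\PP_\lambda}(X_*(t))-\mu}_{var}\le Ce^{-\gamma t}\left(1+\int_H\abs x^2\lambda(dx)\right),\qquad t\ge0.
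\end{equation}
The left-hand side tends to zero even if the integral is infinite. In particular, $\mu$ is uniquely determined by $\PP_\lambda$.
\end{Theorem}

\begin{Remark}[The theorem of \cite{O} is a special case]\upshape
It is assumed in \cite{O} that $\phi(u)e_n=\phi_n(u)e_n$, with positive functions $\phi_n\in C^1(H;\R)$ such that, for some $\eps>0$ and all $u,\eta\in\HH_2$,
$$
\sum_n\alpha_n^{1+\eps}\sup_H\phi_n^2<\infty,\qquad
\sum_n\alpha_n^2\abs{\phi_n'(u)\eta}^2\le\kappa_1\norm\eta_2^2,
$$
and that $\phi(u)^{-1}$ is bounded from $\HH_3$ to $H$, uniformly in $u\in H$. The last condition gives Hypothesis \ref{H2} with $m=3$. The first one shows that $\phi:H\to\HS(H;V)$ is bounded and, by dominated convergence, continuous. The second one gives, for $u,v\in\HH_2$ and $r=v-u$,
$$
\sum_n\alpha_n^2\abs{\phi_n(v)-\phi_n(u)}^2\le\int_0^1\sum_n\alpha_n^2\abs{\phi_n'(u+\theta r)r}^2d\theta\le\kappa_1\norm r_2^2 .
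$$
Finally, the condition $\norm f_\eps^2\le\delta^0$ of \cite{O} implies $\abs f^2\le\alpha_1^{-\eps}\delta^0$. Taking for instance $\delta^0=1$, we recover the main theorem of \cite{O}, with $C$ and $\gamma$ depending only on $(\phi,D,\eps,\nu)$.

Theorem \ref{Th} also covers every $f\in H$, noises which are not diagonal, and $\phi=A^{-\sigma/2}$ for all $\sigma>5/2$, instead of $\sigma\in(5/2,3]$.
\end{Remark}

\subsection{Reduction to the Galerkin approximations}\label{SecRed}

Hypotheses \ref{H1} and \ref{H2} are in force from now on. Sections \ref{SecV} to \ref{SecHarris} are devoted to the following statement.

\begin{Proposition}\label{PropN}
There are $C,\gamma>0$, depending only on the data, such that for every $N$ the semi-group $(\Pcal_t^N)_{t\geq 0}$ has an invariant probability $\mu_N$ with $\nu\int\norm x^2\mu_N(dx)\le b+B_0$ and
$$
\norm{\Pcal^N_t(x,\cdot)-\mu_N}_{var}\le Ce^{-\gamma t}\big(1+\abs x^2\big),\qquad x\in P_NH,\quad t\ge0 .
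$$
\end{Proposition}

Let us deduce Theorem \ref{Th} from it. Take $(N_k,\lambda_k)$ as in Definition \ref{DefLim}. Since $V$ is compactly embedded in $H$, the measures $\mu_N$ are tight on $H$. By Lemma \ref{LemFG}, along a subsequence, $\mu_{N_k}$ converges weakly on $H$ to some $\mu$ and $\PP^{N_k}_{\mu_{N_k}}$ converges to a weak solution $\PP_\mu$. The map $X_*(t):\Omega_*\to\HH_s$ is continuous, so its law under $\PP_\mu$ is $\mu$ for every $t$. Thus $\PP_\mu$ is a stationary Galerkin limit.

The function $\omega_t(x)=\min\{1,Ce^{-\gamma t}(1+\abs x^2)\}$ is bounded and continuous on $H$. For $g\in C(\HH_s;[0,1])$, Proposition \ref{PropN} gives
$$
\abs{\int g(X_*(t))\,d\PP^{N_k}_{\lambda_k}-\int g\,d\mu_{N_k}}\le\int\omega_t\,d\lambda_k .
$$
We let $k\to\infty$ and use \eqref{var} to obtain $\norm{\Dr_{\PP_\lambda}(X_*(t))-\mu}_{var}\le\int\omega_t\,d\lambda$. This implies \eqref{EqTh}, and $\int\omega_t\,d\lambda\to0$ by dominated convergence. \qed

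\begin{Remark}[Markov evolutions]\upshape
The measure $\mu$ was built from the sequence $(N_k)_k$ alone. All Galerkin limits taken along one sequence, as in the Markov families of \cite{DPD}, \cite{DO}, therefore have the same equilibrium. We make no claim about different sequences.
\end{Remark}

\section{Coupling of solutions starting from a ball of $V$}\label{SecV}

This section contains the main step.

\begin{Proposition}\label{PropV}
For every $R>0$ there is $p_1(R)\in(0,1)$, depending only on $R$ and the data, such that
$$
\norm{\Pcal^N_t(x,\cdot)-\Pcal^N_t(y,\cdot)}_{var}\le1-p_1(R)
$$
for all $N$, all $t\ge1$ and all $x,y\in P_NH$ with $\norm x^2+\norm y^2\le R$.
\end{Proposition}

We fix such $R,N,x,y$. All constants in this section depend only on $R$ and the data.

\subsection{A priori estimate}

Since $\phi$ is only known to be Lipschitz in $\HH_2$, with a constant that may be large, we measure differences in an equivalent norm of $V$ for which the damping absorbs the It\^o correction. Set
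$$
L=\max\Big\{\alpha_1,\frac{\kappa_1+1}{\nu}\Big\},\qquad G=A(A\wedge L),\qquad[r]^2=(Gr,r).
$$
Comparing eigenvalues, we find for $r\in P_NH$
\begin{equation}\label{G1}
\alpha_1\norm r^2\le[r]^2\le L\norm r^2,\qquad[r]\le\norm r_2,\qquad\abs{Gr}\le L\norm r_2 .
\end{equation}
If $\ell\ge L$, then $G(A\vee\ell)\ge G(A\vee L)=LA^2$, and also $G(A\vee\ell)\ge\ell G$. Adding these two inequalities gives
\begin{equation}\label{G2}
2\big(Gr,(A\vee\ell)r\big)\ge L\norm r_2^2+\ell\,[r]^2 .
\end{equation}
For $u,v\in P_NH$ and $r=v-u$, the following two drifts will come out of It\^o's formula:
\begin{align*}
I(u)&=2\big(Au,f-\nu Au-B(u)\big)+\norm{P_N\phi(u)}^2_{\HS(H;V)},\\
J_\ell(u,v)&=-2\big(Gr,\nu(A\vee\ell)r+B(v)-B(u)\big)+\sum_n\big[P_N(\phi(v)-\phi(u))e_n\big]^2 .
\end{align*}
We set $K=2+2(1+2L)R$.

\begin{Lemma}\label{LemDrift}
There is a constant $c_1\ge\max\{1,\nu L\}$ such that
$$
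I(u)\le c_1,\qquad J_\ell(u,v)\le(c_1-\nu\ell)\,[r]^2,
$$
whenever $\norm u^2+[r]^2\le K$ and $\ell\ge L$.
\end{Lemma}

\begin{proof}
By \eqref{B}, applied to $u$ and $0$,
$$
I(u)\le-2\nu\norm u_2^2+2F\norm u_2+2c_0K^{3/4}\norm u_2^{3/2}+\kappa_0,
$$
and the right-hand side is bounded above as a function of $\norm u_2$.

Next, $\norm u+\norm v\le(2+\alpha_1^{-1/2})\sqrt K$. With $c_2=2Lc_0(2+\alpha_1^{-1/2})\sqrt K$, we get from \eqref{B}, \eqref{G1} and Young's inequality
$$
2\abs{\big(Gr,B(v)-B(u)\big)}\le c_2\norm r^{1/2}\norm r_2^{3/2}\le\norm r_2^2+\frac{c_2^4}{\alpha_1}[r]^2 .
$$
By \eqref{G1} and Hypothesis \ref{H1}, the sum in $J_\ell$ is at most $\kappa_1\norm r_2^2$. Hence \eqref{G2} gives
$$
J_\ell(u,v)\le(1+\kappa_1-\nu L)\norm r_2^2+\Big(\frac{c_2^4}{\alpha_1}-\nu\ell\Big)[r]^2,
$$
and $1+\kappa_1-\nu L\le0$.
\end{proof}

\subsection{The controlled solution}

Set $T=1/c_1\le1$, $q=m+2$ and, for $t\in[0,T)$,
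$$
\ell(t)=\frac{q+1}{\nu(T-t)},\qquad w(t)=\Big(\frac{\ell(t)}{\ell(0)}\Big)^q=\Big(\frac T{T-t}\Big)^q .
$$
These functions satisfy
\begin{equation}\label{w}
\ell\ge L,\qquad w\ge1,\qquad\frac{w'}{w}=\nu\ell-\frac1{T-t}\le\nu\ell-c_1 .
\end{equation}
Let $X=X_N(\cdot,x)$. Let $Y$ be the maximal solution in $[0,T)$, issued from $y$, of
\begin{equation}\label{Y}
dY+\big(\nu AY+P_NB(Y)\big)dt=P_Nf\,dt+P_N\phi(Y)dW-\nu(\ell(t)-A)^+(Y-X)\,dt .
\end{equation}
This is again an equation in $P_NH$ with locally Lipschitz coefficients. Since $A+(\ell-A)^+=A\vee\ell$, the difference $r=Y-X$ solves
$$
dr+\big(\nu(A\vee\ell(t))r+P_N(B(Y)-B(X))\big)dt=P_N\big(\phi(Y)-\phi(X)\big)dW .
$$
We control $X$ and $r$ together, by means of
$$
\Phi(t)=\norm{X(t)}^2+w(t)[r(t)]^2,\qquad\tau=\inf\{t\in[0,T)\,|\,\Phi(t)\ge K\},
$$
where $\inf\emptyset=T$. The process $Y$ cannot explode before time $T$ unless $\Phi$ first reaches $K$. So $Y$ is defined on $[0,\tau]\cap[0,T)$.

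\begin{Lemma}\label{LemTau}
We have $\PP(\tau=T)\ge1/2$. On the event $\{\tau=T\}$, $Y(t)\to X(T)$ as $t\uparrow T$. Moreover,
\begin{equation}\label{cost}
\norm{(\ell(t)-A)^+r(t)}_m^2\le K\alpha_1^{-2}\ell(0)^q\qquad\text{for all } t<\tau .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{G1}, $\Phi(0)\le(1+2L)R=K/2-1$. Up to time $\tau$, It\^o's formula gives
$$
d\Phi=\big(I(X)+wJ_{\ell}(X,Y)+w'[r]^2\big)dt+dM,
$$
where $M$ is a stochastic integral. Its integrand is bounded on $[0,t\wedge\tau]$ for each fixed $t<T$. Before $\tau$ we have $\norm X^2+[r]^2\le K$, so the drift is at most $c_1$ by Lemma \ref{LemDrift} and \eqref{w}. Therefore, for $t<T$,
$$
K\,\PP(\tau\le t)\le\E\,\Phi(t\wedge\tau)\le\Phi(0)+c_1T\le K/2 .
$$
Letting $t\uparrow T$ proves the first assertion.

For $t<\tau$, we have $\abs{r(t)}^2\le\alpha_1^{-2}[r(t)]^2\le K\alpha_1^{-2}/w(t)$. This proves the second assertion, because $w(t)\to\infty$. It also proves \eqref{cost}, because
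$$
\norm{(\ell-A)^+r}_m^2=\sum_{\alpha_n<\ell}\alpha_n^m(\ell-\alpha_n)^2(r,e_n)^2\le\ell^{\,q}\abs r^2
$$
and $\ell(t)^q/w(t)=\ell(0)^q$.
\end{proof}

\subsection{Proof of Proposition \ref{PropV}}

We switch the feedback off at time $\tau$. If $\tau<T$, we let $Y$ solve \eqref{Gal} on $[\tau,T]$, starting from $Y(\tau)$. If $\tau=T$, we set $Y(T)=X(T)$. By Lemma \ref{LemTau}, $Y$ is a continuous adapted process on $[0,T]$. Define
$$
h(t)=\nu\,\phi^{-1}(Y(t))\,(\ell(t)-A)^+r(t)\quad\text{for } t<\tau,\qquad h(t)=0\quad\text{for } t\ge\tau .
$$
This process is progressively measurable. By Hypothesis \ref{H2} and \eqref{cost},
$$
\abs{h(t)}^2\le c_3:=\nu^2\kappa_2K\alpha_1^{-2}\ell(0)^q .
$$
The feedback term of \eqref{Y} equals $-P_N\phi(Y)h\,dt$. Thus $Y$ solves \eqref{Gal} with $W$ replaced by $\widetilde W=W-\int_0^\cdot h\,dt$. This holds on $[0,T)$, and then on $[0,T]$ by continuity.

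As $h$ is bounded, Girsanov's theorem \cite[Theorem 10.14]{DPZ} applies: $\widetilde W$ is a cylindrical Wiener process on $[0,T]$ under the probability $\rho\,\PP$, where
$$
\rho=\exp\left(\int_0^T(h,dW)-\frac12\int_0^T\abs h^2dt\right).
$$
By uniqueness in law for \eqref{Gal}, the law of $Y(T)$ under $\rho\,\PP$ is $\Pcal^N_T(y,\cdot)$. Recall that $X(T)=Y(T)$ on $\{\tau=T\}$. Hence, for every Borel set $\Gamma$,
\begin{equation}\label{overlap}
1-\Pcal^N_T(x,\Gamma)+\Pcal^N_T(y,\Gamma)=\E\big(1_{X(T)\notin\Gamma}+\rho\,1_{Y(T)\in\Gamma}\big)\ge\E\big(1_{\tau=T}\,(1\wedge\rho)\big).
\end{equation}
Now $\rho^{-1}$ is the exponential martingale of $-h$ at time $T$, multiplied by $\exp\int_0^T\abs h^2dt$. So $\E\rho^{-1}\le e^{c_3}$, and the Cauchy--Schwarz inequality gives
$$
\frac14\le\PP(\tau=T)^2\le\E\big(1_{\tau=T}\,(1\wedge\rho)\big)\,\E\big(1\vee\rho^{-1}\big)\le(1+e^{c_3})\,\E\big(1_{\tau=T}\,(1\wedge\rho)\big).
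$$
With $p_1(R)=\frac14(1+e^{c_3})^{-1}$, we deduce from \eqref{overlap} that
$$
\norm{\Pcal^N_T(x,\cdot)-\Pcal^N_T(y,\cdot)}_{var}\le1-p_1(R).
$$
A Markov kernel does not increase the total variation distance, so the same bound holds at every time $t\ge1\ge T$. \qed

\section{Coupling of solutions starting from a ball of $H$}\label{SecH}

The energy inequality extends Proposition \ref{PropV} to initial data which are only bounded in $H$.

\begin{Proposition}\label{PropH}
For every $R>0$ there is $p_2(R)\in(0,1)$, depending only on $R$ and the data, such that
$$
\norm{\Pcal^N_2(x,\cdot)-\Pcal^N_2(y,\cdot)}_{var}\le1-p_2(R)
$$
for all $N$ and all $x,y\in P_NH$ with $\abs x^2+\abs y^2\le R$.
\end{Proposition}

\begin{proof}
Let $R'=2(R+2B_0)/\nu$. By \eqref{E2}, there is a deterministic time $t_0\in[0,1]$, which may depend on $(N,x,y)$, such that
$$
\E\norm{X_N(t_0,x)}^2+\E\norm{X_N(t_0,y)}^2\le R'/2 .
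$$
By Chebyshev's inequality, the measure $\Lambda=\Pcal^N_{t_0}(x,\cdot)\otimes\Pcal^N_{t_0}(y,\cdot)$ gives mass at least $1/2$ to the set $\{(u,v)\,|\,\norm u^2+\norm v^2\le R'\}$. Since $2-t_0\ge1$, Proposition \ref{PropV} gives, for every Borel set $\Gamma$,
$$
\Pcal^N_2(x,\Gamma)-\Pcal^N_2(y,\Gamma)=\int\big(\Pcal^N_{2-t_0}(u,\Gamma)-\Pcal^N_{2-t_0}(v,\Gamma)\big)\,\Lambda(du,dv)\le1-\frac{p_1(R')}2 .
$$
We take $p_2(R)=p_1(R')/2$.
\end{proof}

\section{Proof of Theorem \ref{Th}}\label{SecHarris}

By Section \ref{SecRed}, only Proposition \ref{PropN} remains to be proved. The bound \eqref{E1} and Proposition \ref{PropH} are the two assumptions of Harris' theorem. We include the argument, following \cite{HM}, to show that the constants do not depend on $N$. Set
$$
a=e^{-2\nu\alpha_1},\qquad a'=\frac{1+a}2,\qquad R=\frac{4b}{1-a},\qquad p_2=p_2(R),\qquad\beta=\frac{p_2}{4b},
$$
and write $S=S(x,y)=\abs x^2+\abs y^2$. We claim that, for all $x,y\in P_NH$,
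\begin{equation}\label{contr}
\norm{\Pcal^N_2(x,\cdot)-\Pcal^N_2(y,\cdot)}_{var}+\beta(aS+2b)\le\theta\,(1+\beta S),
\end{equation}
where
$$
\theta=\max\left\{1-\frac{p_2}2,\ a,\ \frac{1+a'\beta R}{1+\beta R}\right\}<1 .
$$
If $S\le R$, the left-hand side is at most $1-p_2/2+a\beta S$ by Proposition \ref{PropH}. If $S>R$, it is at most $1+a'\beta S$, and the ratio $(1+a'\beta S)/(1+\beta S)$ decreases with $S$. This proves \eqref{contr}.

Let $g$ be a bounded Borel function on $P_NH$ such that $\abs{g(x)-g(y)}\le c\,(1+\beta S(x,y))$ for all $x,y$. Given $x$ and $y$, take a maximal coupling \cite{L} of $\Pcal^N_2(x,\cdot)$ and $\Pcal^N_2(y,\cdot)$, that is, random variables $Z_1,Z_2$ with these laws for which $\PP(Z_1\ne Z_2)$ equals their total variation distance. By \eqref{E1} and \eqref{contr},
$$
\abs{\Pcal^N_2g(x)-\Pcal^N_2g(y)}\le c\,\big(\PP(Z_1\ne Z_2)+\beta\,\E S(Z_1,Z_2)\big)\le\theta c\,\big(1+\beta S(x,y)\big).
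$$
We iterate this $n=\lfloor t/2\rfloor$ times, starting from $g=\Pcal^N_{t-2n}1_\Gamma$ and $c=1$. Taking the supremum over $\Gamma$, we obtain
\begin{equation}\label{two}
\norm{\Pcal^N_t(x,\cdot)-\Pcal^N_t(y,\cdot)}_{var}\le\theta^{\lfloor t/2\rfloor}\big(1+\beta\abs x^2+\beta\abs y^2\big).
\end{equation}

Take $x=0$ in \eqref{two} and integrate in $y$ against $\Pcal^N_{t'}(0,\cdot)$. In view of \eqref{E1},
$$
\norm{\Pcal^N_t(0,\cdot)-\Pcal^N_{t+t'}(0,\cdot)}_{var}\le\theta^{\lfloor t/2\rfloor}(1+\beta b),\qquad t,t'\ge0 .
$$
Hence $\Pcal^N_t(0,\cdot)$ converges in total variation, and its limit $\mu_N$ is an invariant probability. By \eqref{E1}, $\int\abs x^2\mu_N(dx)\le b$. Integrating \eqref{E2} against $\mu_N$ then gives $\nu\int\norm x^2\mu_N(dx)\le b+B_0$. Finally, we integrate \eqref{two} in $y$ against $\mu_N$ and obtain Proposition \ref{PropN}, with
$$
\gamma=-\tfrac12\log\theta,\qquad C=\theta^{-1}(1+\beta+\beta b).
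$$
These constants depend only on the data, and Theorem \ref{Th} is proved. \qed

\end{document}
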